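\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{CHEBYSHEV COVERINGS AND\\ REAL LINES ON NONSINGULAR SURFACES\footnote{2020 Mathematics Subject Classification: Primary 14J70, 14P25. Secondary 14N20}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\ge3$ we construct a nonsingular real surface of degree $d$ in projective $3$-space with at least $2d^2+2d$ real lines, and at least $2d^2+3d$ if $d$ is odd. This doubles the leading term of the known lower bound $d^2+O(d)$. The surfaces are preimages of planes under a ramified covering built from Chebyshev polynomials. For $d\ge7$ we find all their complex lines and show that every one of them is real. We also show that no real form of a classical surface $\varphi(x,y)=\psi(z,w)$, the Fermat surface included, has more than $d^2+O(d)$ real lines.
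\end{abstract}

\section*{Introduction}

How many lines can lie on a nonsingular surface of degree $d$ in projective $3$-space? Over $\C$ the answer is $27$ for cubics and $64$ for quartics \cite{Se,RS}, and it is unknown for every $d\ge5$. The Fermat surface carries $3d^2$ lines. Better examples exist in a few degrees \cite{CHM,BS,YZ}, and T.~Bauer and S.~Rams \cite{BR} proved the upper bound $11d^2-30d+18$.

The present paper deals with the real version of the question. Denote by $\ell_\R(d)$ the maximal number of real lines on a real surface of degree $d$ which is nonsingular in $\C P^3$. Classically $\ell_\R(3)=27$, and A.~Degtyarev, I.~Itenberg and A.~S.~Sert\"oz \cite{DIS} showed that $\ell_\R(4)=56$. The problem of finding, in arbitrary degree, surfaces with as many real lines as possible was posed by S.~Boissi\`ere and A.~Sarti \cite[\S3.5]{BS}. They observed that the surface $\varphi(x,y)=\varphi(z,w)$, where the form $\varphi$ has $d$ distinct real roots, contains $d^2$ real lines, and that symmetries of $\varphi$ can add $O(d)$ more. As far as we know, no better asymptotic bound has been obtained. The difficulty with the complex examples is that their lines come in orbits of groups of roots of unity, and most lines in such orbits are imaginary.

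We begin with an informal description of the construction. In cylindrical coordinates $x=r\cos\theta$, $y=r\sin\theta$, the equations
$$z=2r\cos(\theta+\beta),\qquad w=2r\cos(\theta+\gamma)$$
define a real line for any constants $\beta,\gamma$. Let $T_d$ be the Chebyshev polynomial, $T_d(\cos t)=\cos dt$. The expression
$$r^d\left(\cos d\theta+T_d\Bigl(\frac{z}{2r}\Bigr)-T_d\Bigl(\frac{w}{2r}\Bigr)\right)$$
is a form of degree $d$ in $x,y,z,w$. On the above line it equals
$$r^d\,\real\bigl(e^{id\theta}(1+e^{id\beta}-e^{id\gamma})\bigr).$$
So the form vanishes on the line when the three unit vectors $1$, $e^{id\beta}$, $-e^{id\gamma}$ close up to a triangle. There are two such triangles, and each of them gives $d^2$ pairs $(\beta,\gamma)$. For instance, if $d=5$ we get the surface
$$2x^5-20x^3y^2+10xy^4+z^5-w^5-5(x^2+y^2)(z^3-w^3)+5(x^2+y^2)^2(z-w)=0,$$
which contains these $50$ real lines and $15$ further ones.

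Our results are as follows.
\begin{itemize}
\item For every $d\ge3$,
$$\ell_\R(d)\ \ge\ \begin{cases}2d^2+3d,& d\ \text{odd},\\ 2d^2+2d,& d\ \text{even},\end{cases}$$
and this many real lines occur on a surface defined over $\Z$ (Theorem \ref{t1}).
\item This surface belongs to a two-parameter family of nonsingular real surfaces with at least $2d^2$ real lines each. For $d\ge7$ we list all the complex lines on every member of the family. They are all real (Theorem \ref{t2}).
\item For $d\ge30$, a nonsingular real surface which is projectively equivalent over $\C$ to a surface $\varphi(x,y)=\psi(z,w)$ has at most $d^2+7d$ real lines (Proposition \ref{p5}).
\end{itemize}
We do not determine $\ell_\R(d)$. Our bound is sharp for $d=3$ and is not sharp for $d=4$, and for large $d$ a gap remains between it and the upper bound of \cite{BR}.

Chebyshev polynomials and their generalizations were used by S.~Chmutov \cite{Ch} to produce surfaces with many nodes, and S.~Breske, O.~Labs and D.~van Straten \cite{BLS} adapted his surfaces so that the nodes become real. We apply the same polynomials to obtain lines on nonsingular surfaces.

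Section 1 contains the construction and the proof of the lower bound. In section 2 we enumerate the lines on the surfaces constructed. Section 3 treats the real forms of the surfaces $\varphi=\psi$; it is the only place where a result of \cite{BS} is used.

\section{Construction of the surfaces}

\subsection{Notation and definitions}

Throughout the paper $d\ge3$. Let $x,y,z,w$ be real homogeneous coordinates in $\C P^3$, and put
$$u=x+iy,\qquad v=x-iy,\qquad uv=x^2+y^2 .$$
We call the line $M=\{u=v=0\}$ the {\it axis}.

The Dickson polynomial $D_m(z,q)\in\Z[z,q]$ is defined by the identity
\begin{equation}\label{e1}
D_m(s+t,st)=s^m+t^m .
\end{equation}
It is homogeneous of degree $m$ if $\deg z=1$ and $\deg q=2$, and $D_m(z,0)=z^m$. Put $P_m(z)=D_m(z,1)=2T_m(z/2)$ and $P=P_d$. The following standard facts are consequences of (\ref{e1}). The polynomial $P_m$ has the parity of $m$ and has $m$ distinct real roots. Its critical points are $2\cos(j\pi/m)$, $j=1,\dots,m-1$, and the corresponding critical values are $2(-1)^j$. Finally,
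\begin{equation}\label{e2}
P(z)=z^d-dz^{d-2}+\dots,\qquad (z^2-4)P''+zP'=d^2P .
\end{equation}

\begin{definition}\label{d1}
A triple $(\lam,\mu,\nu)$ of real numbers is called {\it admissible} if $|\lam|,|\mu|,|\nu|$ are the side lengths of a nondegenerate triangle. For an admissible triple, denote by $X_d(\lam,\mu,\nu)\subset\C P^3$ the zero set of the form
$$F=\lam(u^d+v^d)+\mu D_d(z,uv)+\nu D_d(w,uv).$$
\end{definition}

The form $F$ has degree $d$ and real coefficients in the coordinates $x,y,z,w$. Its coefficients are integers if $\lam,\mu,\nu\in\Z$. Note that $\lam\mu\nu\ne0$ and that none of the sums $\pm\lam\pm\mu\pm\nu$ is zero.

\subsection{The Chebyshev covering}

Consider the map
$$\Pi_d:\C P^3\to\C P^3,\qquad [u:v:z:w]\mapsto[u^d:v^d:D_d(z,uv):D_d(w,uv)].$$
Its four components have no common zero, so it is a ramified covering of degree $d^3$. By definition, $X_d(\lam,\mu,\nu)$ is the preimage under $\Pi_d$ of the plane
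$$H=\{\lam(u+v)+\mu z+\nu w=0\}.$$
For $a,c\in\C^*$ introduce the line
$$L(a,c)=\{z=au+a^{-1}v,\ \ w=cu+c^{-1}v\}.$$
Distinct pairs $(a,c)$ give distinct lines. If $|a|=|c|=1$, the equations read $z=2\real(au)$, $w=2\real(cu)$ for real $x,y$, so the line is real.

\begin{lemma}\label{l1}
The covering $\Pi_d$ maps $L(a,c)$ onto $L(a^d,c^d)$.
\end{lemma}

\begin{proof}
Since $(au)(a^{-1}v)=uv$, identity (\ref{e1}) gives
$$D_d(au+a^{-1}v,uv)=a^du^d+a^{-d}v^d,$$
and the same holds with $c$ in place of $a$.
\end{proof}

\begin{lemma}\label{l2}
The plane $H$ contains exactly two of the lines $L(A,C)$. For both of them $|A|=|C|=1$.
\end{lemma}

\begin{proof}
The inclusion $L(A,C)\subset H$ means that
$$\lam+\mu A+\nu C=0,\qquad \lam+\mu A^{-1}+\nu C^{-1}=0 .$$
The first equation determines $C$ from $A$. Given the first, the second is equivalent to $(\lam+\mu A)(\lam+\mu A^{-1})=\nu^2$, that is, to
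$$A+A^{-1}=\frac{\nu^2-\lam^2-\mu^2}{\lam\mu}.$$
By the triangle inequalities the right-hand side lies in $(-2,2)$. Hence there are two solutions $A$, both on the unit circle. For each of them $|\lam+\mu A|^2=\nu^2$, so $|C|=1$.
\end{proof}

\subsection{Nonsingularity and real lines}

\begin{proposition}\label{p1}
For every admissible triple, the surface $X_d(\lam,\mu,\nu)$ is nonsingular in $\C P^3$.
\end{proposition}

\begin{proof}
Suppose that $F$ and its partial derivatives vanish at a nonzero vector $(u,v,z,w)$.

If $uv=0$, then $F_z=d\mu z^{d-1}$ and $F_w=d\nu w^{d-1}$, so $z=w=0$. Now $F=0$ gives $u^d+v^d=0$, whence $u=v=0$, a contradiction.

If $uv\ne0$, we rescale so that $uv=1$. The equations $F_z=F_w=0$ say that $z$ and $w$ are critical points of $P$. Thus $P(z)=\pm2$ and $P(w)=\pm2$. The vector field $u\partial_u-v\partial_v$ annihilates $uv$, $z$ and $w$, and therefore
$$0=uF_u-vF_v=d\lam(u^d-v^d).$$
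Together with $uv=1$ this gives $u^d=v^d=\pm1$. So $F=2(\pm\lam\pm\mu\pm\nu)\ne0$, again a contradiction.
\end{proof}

\begin{proposition}\label{p2}
The surface $X_d(\lam,\mu,\nu)$ contains the following pairwise distinct real lines:
\begin{enumerate}
\item[\rm(I)] the $2d^2$ lines $L(a,c)$ such that $L(a^d,c^d)\subset H$;
\item[\rm(II)] for each $\eps=\pm1$ with $\mu+\nu\eps^d=0$, the $d$ lines which make up the set
$$\{u^d+v^d=0,\ \ w=\eps z\};$$
\item[\rm(III)] if $d$ is odd and $\lam^2=\mu^2$, the $d$ lines
$$\{z=au+a^{-1}v,\ \ w=0\},\qquad a^d=-\lam/\mu;$$
\item[\rm(IV)] if $d$ is odd and $\lam^2=\nu^2$, the $d$ lines
$$\{z=0,\ \ w=cu+c^{-1}v\},\qquad c^d=-\lam/\nu.$$
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l1} the lines (I) lie on the surface. By Lemma \ref{l2} there are $2d^2$ of them and $|a|=|c|=1$, so they are real.

The form $u^d+v^d=2\real(x+iy)^d$ is a product of $d$ pairwise non-proportional real linear forms. Moreover, $D_d(\eps z,uv)=\eps^dD_d(z,uv)$. This gives (II).

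If $d$ is odd, then $D_d(0,uv)=0$. Hence the restriction of $F$ to a line in (III) is $(\lam+\mu a^d)u^d+(\lam+\mu a^{-d})v^d$. It vanishes because $a^d=a^{-d}=-\lam/\mu=\pm1$, and the line is real because $|a|=1$. Case (IV) is the same.

The lines (II) meet the axis, while the others do not. The lines (I), (III), (IV) are distinguished by their equations.
\end{proof}

\begin{theorem}\label{t1}
For every $d\ge3$, the surface $X_d(1,1,-1)$ is nonsingular and is defined over $\Z$. It contains at least $2d^2+3d$ real lines if $d$ is odd, and at least $2d^2+2d$ real lines if $d$ is even.
\end{theorem}

\begin{proof}
The triple $(1,1,-1)$ is admissible, so Propositions \ref{p1} and \ref{p2} apply. For odd $d$ we have the lines (I), the lines (II) with $\eps=1$, and the lines (III) and (IV). For even $d$ we have the lines (I) and the lines (II) with $\eps=\pm1$.
\end{proof}

\section{Enumeration of the lines}

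In this section $X=X_d(\lam,\mu,\nu)$ for an admissible triple $(\lam,\mu,\nu)$.

\subsection{Two lemmas on the second derivative}

Put $U=P''$ and $n=\deg U=d-2$. The first lemma is an instance of Sonin's classical argument, see \cite[\S7.31]{Sz}.

\begin{lemma}\label{l3}
The roots of $U'$ are real and simple, and $|U|$ is strictly increasing on the set of nonnegative roots of $U'$. In particular, $|U|$ cannot take the same value at three distinct critical points of $U$.
\end{lemma}

\begin{proof}
The first claim follows from Rolle's theorem. Differentiating the equation in (\ref{e2}) twice, we get
$$(4-z^2)U''-5zU'+(d^2-4)U=0.$$
Hence the polynomial
$$E=U^2+\frac{(4-z^2)(U')^2}{d^2-4}\qquad\text{satisfies}\qquad E'=\frac{8z(U')^2}{d^2-4}.$$
Thus $E$ is strictly increasing on $[0,\infty)$, and $E=U^2$ at the roots of $U'$. The last claim follows since $|U|$ is an even function.
\end{proof}

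\begin{lemma}\label{l4}
Let $d\ge7$. Let $g=au+bu^{-1}$ and $h=cu+eu^{-1}$ be nonzero Laurent polynomials such that $U(g)=\kappa\,U(h)$ for some $\kappa\in\C^*$. Then $h=\pm g$.
\end{lemma}

\begin{proof}
If $h=\alpha g$ with $\alpha\in\C^*$, then $U(z)=\kappa U(\alpha z)$. By (\ref{e2}) the coefficients of $z^n$ and $z^{n-2}$ in $U$ are nonzero, so $\alpha^2=1$.

Suppose now that $g$ and $h$ are not proportional. Comparing the poles at $u=\infty$ and at $u=0$, we see that $a=0$ if and only if $c=0$, and that $b=0$ if and only if $e=0$. Hence $abce\ne0$. The Laurent polynomial $R=U(g)=\kappa U(h)$ is invariant under the involutions $u\mapsto b/(au)$ and $u\mapsto e/(cu)$, which preserve $g$ and $h$, respectively. It is therefore invariant under their composition $u\mapsto\zeta u$, where
$$\zeta=\frac{bc}{ae}\ne1 .$$
The coefficient of $u^n$ in $R$ is nonzero, so $\zeta$ is a root of unity whose order $m\ge2$ divides $n$. We show that this is impossible.

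(i) Let $m=2$. Then $n$ is even, $n\ge6$, and $U(z)=W(z^2)$ for a polynomial $W$. From $b/a=-e/c$ we obtain
$$h^2=\Phi(g^2),\qquad\text{where}\quad \Phi(\xi)=\frac{c^2}{a^2}\,(\xi-4ab).$$
The affine map $\Phi$ is not the identity, since $ab\ne0$, and $W=\kappa\,W\circ\Phi$. Thus $\Phi$ permutes the roots of $W'$. These roots are the squares $\xi_1<\dots<\xi_k$ of the positive roots of $U'$, and $k=n/2-1\ge2$. A nonidentical affine map which permutes a finite set of at least two real numbers is a reflection of the real line. So $\Phi'=-1$ and $\Phi(\xi_1)=\xi_k$. Comparison of the leading coefficients gives $|\kappa|=1$. Hence $|W(\xi_1)|=|W(\xi_k)|$, contrary to Lemma \ref{l3}.

(ii) Let $m\ge3$. Choose $\rho$ with $\rho^2=b/a$ and put $u=\rho t$, so that $g=a\rho(t+t^{-1})$. As a Laurent polynomial in $t$, $R$ is invariant under $t\mapsto t^{-1}$ and $t\mapsto\zeta t$. It is thus a polynomial in $t^m+t^{-m}=P_m(t+t^{-1})$. In other words,
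$$V(\xi):=U(a\rho\,\xi)=S(P_m(\xi))$$
for some polynomial $S$. By Lemma \ref{l3}, the roots of $V'$ are simple, and $|V|$ cannot take the same value at three of them.

Assume that $\deg S\ge2$, and let $\eta$ be a root of $S'$. If $\eta=\pm2$, then, as $m\ge3$, some critical point of $P_m$ is mapped to $\eta$. This point is a multiple root of $V'=S'(P_m)P_m'$, a contradiction. If $\eta\ne\pm2$, then $P_m^{-1}(\eta)$ consists of $m\ge3$ distinct critical points of $V$ with the same critical value, again a contradiction.

So $\deg S=1$ and $V=\alpha P_n+\beta$ with $n\ge5$. If $n$ is odd, then $V$ and $P_n$ are odd, so $\beta=0$, and $|V|$ takes a single value at all the $n-1\ge4$ critical points. If $n$ is even, then $V$ takes only two values at its $n-1\ge5$ critical points, so three of these points have the same value. Both conclusions contradict Lemma \ref{l3}.
\end{proof}

\subsection{Lines meeting the axis}

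\begin{proposition}\label{p3}
Every complex line on $X$ which meets the axis is one of the lines {\rm(II)}.
\end{proposition}

\begin{proof}
The axis does not lie on $X$, since $F|_M=\mu z^d+\nu w^d$. A line $L\subset X$ which meets $M$ spans together with $M$ a plane $\{(u,v)=t(u_0,v_0)\}$, with homogeneous coordinates $t,z,w$.

If $u_0v_0=0$, this plane cuts $X$ along the curve $\lam(u_0^d+v_0^d)t^d+\mu z^d+\nu w^d=0$. This curve is nonsingular and contains no line. So we may assume that $u_0v_0=1$. In the chart $t=1$ the equation
$$\lam(u_0^d+v_0^d)+\mu P(z)+\nu P(w)=0$$
holds along $L$. If one of $z,w$ were constant on $L$, the other would be constant too. Hence $L$ is given by $w=\eps z+\delta$ with $\eps\ne0$. We substitute this and use (\ref{e2}). The coefficient of $z^{d-1}$ gives $\delta=0$. The coefficients of $z^d$ and $z^{d-2}$ then give
$$\mu+\nu\eps^d=\mu+\nu\eps^{d-2}=0 .$$
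Thus $\eps=\pm1$ and $\mu P(z)+\nu P(\eps z)=0$ identically. It follows that $u_0^d+v_0^d=0$.
\end{proof}

\subsection{Lines disjoint from the axis}

\begin{proposition}\label{p4}
Let $d\ge7$. Every complex line on $X$ which is disjoint from the axis is one of the lines {\rm(I)}, {\rm(III)}, {\rm(IV)}.
\end{proposition}

\begin{proof}
Such a line $L$ has equations $z=au+bv$, $w=cu+ev$. Put $g=au+bu^{-1}$ and $h=cu+eu^{-1}$. Setting $v=u^{-1}$ in the identity $F|_L=0$, we get
\begin{equation}\label{e3}
\lam(u^d+u^{-d})+\mu P(g)+\nu P(h)=0 .
\end{equation}
Let $\partial=u\frac{d}{du}$. We have $(\partial g)^2=g^2-4ab$ and $\partial^2g=g$. So (\ref{e2}) yields
\begin{equation}\label{e4}
(\partial^2-d^2)P(g)=(g^2-4ab)P''(g)+gP'(g)-d^2P(g)=4(1-ab)\,U(g),
\end{equation}
and similarly for $h$. The operator $\partial^2-d^2$ annihilates $u^{\pm d}$. Applying it to (\ref{e3}), we obtain
\begin{equation}\label{e5}
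\mu(1-ab)\,U(g)+\nu(1-ce)\,U(h)=0 .
\end{equation}

(i) Let $ab=ce=1$. Then $L=L(a,c)$, and $L(a^d,c^d)=\Pi_d(L)\subset H$ by Lemma \ref{l1}. So $L$ is one of the lines (I).

(ii) Let $ab=1$ and $ce\ne1$. By (\ref{e5}) we have $U(h)=0$. Hence $h$ is constant, that is, $c=e=0$, and $U(0)=0$. By (\ref{e2}), $d^2P(0)=-4U(0)=0$, which means that $d$ is odd. Now (\ref{e3}) reduces to $\lam+\mu a^d=\lam+\mu a^{-d}=0$. Thus $\lam^2=\mu^2$, and $L$ is one of the lines (III). In the same way, the case $ab\ne1$, $ce=1$ leads to the lines (IV).

(iii) Let $ab\ne1$ and $ce\ne1$. Then (\ref{e5}) reads $U(g)=\kappa U(h)$ with $\kappa\ne0$. If one of $g,h$ were zero, the other would be constant and hence zero, which contradicts (\ref{e3}). By Lemma \ref{l4}, $h=\eps g$ with $\eps=\pm1$, and (\ref{e3}) becomes
$$\lam(u^d+u^{-d})+(\mu+\nu\eps^d)P(g)=0 .$$
Here $\mu+\nu\eps^d\ne0$, because $\lam\ne0$. Applying $\partial^2-d^2$ and using (\ref{e4}), we get $(1-ab)U(g)=0$. This is impossible, since $ab\ne1$ and $g$ is not constant.
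\end{proof}

\begin{theorem}\label{t2}
Let $d\ge7$, and let $(\lam,\mu,\nu)$ be admissible. The lines listed in Proposition \ref{p2} are all the complex lines on $X_d(\lam,\mu,\nu)$, so every line on this surface is real. In particular,
\begin{itemize}
\item if $|\lam|,|\mu|,|\nu|$ are pairwise distinct, the surface has exactly $2d^2$ lines;
\item the surface $X_d(1,1,-1)$ has exactly $2d^2+3d$ lines for odd $d$, and exactly $2d^2+2d$ lines for even $d$.
\end{itemize}
\end{theorem}

\begin{proof}
Combine Propositions \ref{p2}, \ref{p3} and \ref{p4}.
\end{proof}

\section{Real forms of the surfaces $\varphi(x,y)=\psi(z,w)$}

A surface $\varphi=\psi$ can have up to $3d^2$ complex lines for large $d$, and it can have real structures which do not preserve the separation of variables. We check that none of these real structures gives more than $d^2+O(d)$ real lines.

Let $Y=\{\varphi(x,y)=\psi(z,w)\}\subset\C P^3$ be nonsingular of degree $d$. Put $N=\{z=w=0\}$ and $N'=\{x=y=0\}$. Each of these two lines meets $Y$ at $d$ distinct points. Denote by $\Sigma$ the set of projective isomorphisms $N'\to N$ which take $Y\cap N'$ onto $Y\cap N$. According to \cite[Theorem 3.1 and its proof]{BS}, the lines on $Y$ are
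\begin{itemize}
\item the $d^2$ lines joining a point of $Y\cap N$ to a point of $Y\cap N'$;
\item for each $\sigma\in\Sigma$, the $d$ lines $\Lambda_{\sigma,t}=\{(x,y)=t\,\widetilde\sigma(z,w)\}$ with $t^d=1$, where $\widetilde\sigma$ is a suitably normalized matrix of $\sigma$.
\end{itemize}
If $\Sigma$ is nonempty, its cardinality is the order of the subgroup of $PGL(2,\C)$ preserving the $d$ points of $Y\cap N'$. This finite group is cyclic of order $k\le d$, dihedral of order $2k\le2d$, or of order at most $60$. So $\#\Sigma\le2d$ for $d\ge30$.

\begin{proposition}\label{p5}
Let $d\ge30$, and let $\conj$ be an antiholomorphic involution of $\C P^3$ preserving $Y$. Then at most $d^2+7d$ lines on $Y$ are $\conj$-invariant.
\end{proposition}

\begin{proof}
Call $\sigma\in\Sigma$ {\it rich} if at least three of the lines $\Lambda_{\sigma,t}$, $t^d=1$, are invariant. If no $\sigma$ is rich, there are at most $d^2+2\,\#\Sigma\le d^2+4d$ invariant lines.

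Let $\sigma$ be rich. The lines $\Lambda_{\sigma,t}$, $t\in\C P^1$, form a ruling of a nonsingular quadric, with $\Lambda_{\sigma,0}=N'$ and $\Lambda_{\sigma,\infty}=N$. Three skew lines lie on a unique quadric, so $\conj$ preserves this quadric and each of its rulings. It acts on the parameter $t$ antiholomorphically and fixes three points of the unit circle. Hence it acts by $t\mapsto1/\overline t$, and so it interchanges $N$ and $N'$. In particular, at most $d$ of the $d^2$ lines joining $Y\cap N$ to $Y\cap N'$ are invariant.

The other ruling consists of the lines joining $p\in N'$ to $\sigma(p)\in N$. Its invariance means that $\conj\circ\,\sigma$ is an involution of $N'$. Thus distinct rich isomorphisms give distinct antiholomorphic involutions of $N'$ preserving $Y\cap N'$. All the holomorphic and antiholomorphic automorphisms of $N'$ which preserve $Y\cap N'$ form a finite group, conjugate to a subgroup of $O(3)$. The antiholomorphic involutions correspond to reflections and to $-\mathrm{Id}$. A finite subgroup of $O(3)$ contains at most $\max(15,k+1)$ reflections, where $k$ is the largest order of a rotation in it. Here $k\le d$, so at most $d+2$ isomorphisms are rich.

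Altogether, the number of invariant lines is at most $d+d(d+2)+2\,\#\Sigma\le d^2+7d$.
\end{proof}

\begin{remark}
Theorem \ref{t1} and \cite{BR} give
$$2\le\liminf_{d\to\infty}\frac{\ell_\R(d)}{d^2}\le\limsup_{d\to\infty}\frac{\ell_\R(d)}{d^2}\le11 .$$
We do not know whether the constant $2$ can be increased. In particular, we do not know whether the $3d^2$ complex lines of the Fermat surface can be matched asymptotically by real lines on some other surface.
\end{remark}

\end{document}
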